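\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[top=1in, bottom=1in, left=1.1in, right=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fpt}{\operatorname{fpt}}
\newcommand{\ini}{\operatorname{in}}
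\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Gorenstein Rings of Maximal Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Gorenstein $F$-pure, $F$-rational or rational singularity attaining the Huneke--Watanabe multiplicity bound has a Gorenstein tangent cone, and we describe the resolution of that cone. This answers a question of Huneke and Watanabe. We also extend the Upper Bound Theorem for spheres to centers of $F$-purity and to log canonical centers.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper describes the mildly singular Gorenstein local rings whose multiplicity is as large as possible. These rings are local analogues of neighborly spheres, and they include the rational double points and the vertices of cones over ordinary elliptic normal curves.

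Let $(R,\mm,k)$ be a Noetherian local ring of dimension $d\geq1$, embedding dimension $v$ and multiplicity $e(R)$. Set $c=v-d$, and let $\gr(R)=\bigoplus_i\mm^i/\mm^{i+1}$ be the \emph{tangent cone} of $R$. For $c\geq 1$ and $0\leq i\leq s$, we write
\begin{equation*}
\eps_i(c,s)=\binom{c-1+\min\{i,s-i\}}{c-1}\qquad\text{and}\qquad E(c,s)=\sum_{i=0}^s\eps_i(c,s).
\end{equation*}
Thus $E(c,2r)=\binom{c+r}{r}+\binom{c+r-1}{r-1}$ and $E(c,2r+1)=2\binom{c+r}{r}$. If $d\geq2$, then $(\eps_i(c,d))_i$ is the $h$-vector of the cyclic $d$-polytope $C(v,d)$ with $v$ vertices.

Bounds in terms of $v$ and $d$ are known for several invariants, among them:
\begin{itemize}
\item the face numbers of polytopes and spheres \cite{M70,S75},
\item the multiplicity in prime characteristic \cite{HW15,KZ19},
\item the multiplicity of Du Bois singularities \cite{P25,S17},
\item the number of compatibly split subvarieties and of log canonical centers \cite{ST10}.
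\end{itemize}

Suppose that $R$ is Gorenstein and not regular. Huneke and Watanabe showed that $e(R)\leq E(c,d)$ if $R$ is $F$-pure, and that $e(R)\leq E(c,d-1)$ if $R$ is $F$-rational or a rational singularity \cite[Theorem 5.1]{HW15}. They asked whether a ring attaining the bound has a Gorenstein tangent cone with a \emph{symmetric linear} resolution, that is, a pure resolution with degree sequence of the form $(n,n+1,\ldots,n+m,2n+m)$ \cite[Section 5]{HW15}. When the bound is $E(c,2)=c+2$, this follows from a theorem of Sally \cite{S80}. When $R$ is standard graded, it coincides with its tangent cone, and the shape of the resolution goes back to Schenzel \cite{Sc80}. Our main result answers the question in general.

\begin{theoremx}\label{thmA}
Let $R$ be a Gorenstein local ring that is not regular. Suppose that either $R$ is $F$-pure and $s=d$, or $R$ is $F$-rational or a rational singularity in characteristic zero and $s=d-1$. If $e(R)=E(c,s)$, then the following hold.
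\begin{enumerate}
\item $\gr(R)$ is Gorenstein with $h$-vector $(\eps_i(c,s))_i$, and all powers of $\mm$ are integrally closed. In the case $s=d$, the ring $\gr(R)$ is also $F$-pure.
\item If $c\geq2$ and $s=2r$, then $\gr(R)$ has a symmetric linear resolution, with degree sequence $(r+1,r+2,\ldots,r+c-1,2r+c)$.
\item If $c\geq2$ and $s=2r+1$, then for $0<i<c$ the $i$-th module in the minimal resolution of $\gr(R)$ is generated in degrees $r+i$ and $r+i+1$.
\end{enumerate}
\end{theoremx}

A symmetric linear resolution forces the regularity to be the even number $2n-2$. Hence the resolution in (3) is never symmetric linear, and (2) covers every case in which such a resolution can occur.

The multiplicity of a Stanley--Reisner ring counts facets. Our second result bounds the analogues of the faces of every dimension. We denote by $f_{j-1}(C(v,d))$ the number of faces of $C(v,d)$ with $j$ vertices.

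\begin{theoremx}\label{thmB}
Let $R$ be an $F$-finite Gorenstein local ring of dimension $d\geq 2$ that is not regular, and let $\varphi$ be a Frobenius splitting of $R$. For $1\leq j\leq d$,
\begin{equation*}
\sum_{\pp}e(R/\pp)\leq f_{j-1}(C(v,d)),
\end{equation*}
where $\pp$ runs over the $\varphi$-compatible primes with $\dim R/\pp=j$. Moreover, the completion $\widehat R$ has $f_{d-1}(C(v,d))$ minimal primes if and only if it is the completed Stanley--Reisner ring of a $\lfloor d/2\rfloor$-neighborly homology sphere.
\end{theoremx}

For Stanley--Reisner rings, this is Stanley's Upper Bound Theorem \cite{S75}. Without the Gorenstein hypothesis, the sharp bound for the number of these primes is $\binom vj$, by a theorem of Schwede and Tucker \cite{ST10}. Our bound agrees with theirs for $j\leq d/2$, and it has order $v^{\lfloor d/2\rfloor}$ instead of $v^j$ for larger $j$. Corollary \ref{lc} is the counterpart for log canonical centers.

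The $F$-pure threshold \cite{TW04} is our tool in prime characteristic. A standard graded Gorenstein $F$-pure ring has regularity $\dim R-\fpt(R)$ \cite{DSNB18}. For a local ring, we show that the same quantity controls the Brian\c{c}on--Skoda containments for all powers of a minimal reduction. These give an upper bound for the first Hilbert coefficient, of the kind found by Polini, Ulrich and Vasconcelos \cite{PUV05}. At maximal multiplicity it meets the lower bound of Huckaba and Marley \cite{HM97}, and this forces the tangent cone to be Cohen--Macaulay. In particular, the bounds and conclusions above hold in a sharper form with $s=\lfloor d-\fpt(R)\rfloor$; see Theorem \ref{mainp} and Corollary \ref{centers}.

\section{Background}

We begin by fixing notation and collecting the facts on Hilbert functions and tangent cones that we need.

\begin{notation}\label{notation}
Throughout, $(R,\mm,k)$, $d$, $v$ and $c$ are as in the introduction, and $G=\gr(R)$. We write $\lambda$ for length and $H_R(i)=\lambda(\mm^i/\mm^{i+1})$. An element $f\in\mm^i\setminus\mm^{i+1}$ has \emph{order} $i$, and its class in $G_i$ is denoted by $f^*$. For an ideal $I$, the ideal of $G$ generated by the $f^*$ with $0\neq f\in I$ is $\ini(I)$. A bar over an ideal denotes integral closure.

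We set $R'=R$ if $k$ is infinite, and $R'=R[t]_{\mm[t]}$ otherwise.
\end{notation}

\begin{remark}\label{basechange}
The ring $\gr(R')$ is obtained from $G$ by extending the field. Passing to $R'$ does not affect $d$, $v$, $e(R)$, the Betti numbers of $G$, or the Gorenstein property of $R$ and $G$. By faithful flatness, $G$ is $F$-pure if $\gr(R')$ is, and $\mm^j$ is integrally closed if $\mm^jR'$ is.

If $k$ is infinite, a minimal reduction of $\mm$ is an ideal $J=(x_1,\ldots,x_d)$ such that $x_1^*,\ldots,x_d^*$ is a linear system of parameters of $G$. There is one generated by a superficial sequence \cite[Chapter 8]{HS06}. The ring $R/J$ has embedding dimension $c$. We have $e(R)\leq\lambda(R/J)$, with equality if $R$ is Cohen--Macaulay.
\end{remark}

\begin{definition}
Let $s\geq0$ be an integer. We say that $R$ satisfies $(B_s)$ if
\begin{equation*}
\overline{\mm^{n+s}R'}\subseteq J^n
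\end{equation*}
for every $n\geq1$ and every minimal reduction $J$ of $\mm R'$.
\end{definition}

\begin{theorem}[{\cite{VV78}, \cite[Section 2]{HM97}}]\label{sally}
The following hold.
\begin{enumerate}
\item If $y_1^*,\ldots,y_m^*$ is a regular sequence of elements of positive degree in $G$, then $\gr(R/(y_1,\ldots,y_m))=G/(y_1^*,\ldots,y_m^*)$.
\item If $x_1,\ldots,x_m$ is a superficial sequence for $\mm$ and $\gr(R/(x_1,\ldots,x_m))$ has positive depth, then $x_1^*,\ldots,x_m^*$ is a regular sequence in $G$.
\end{enumerate}
\end{theorem}

The next lemma belongs to Iarrobino's theory of compressed algebras \cite{I84}. We include a proof, since we need it for rings that are not graded and need not contain a field.

\begin{lemma}\label{compressed}
Let $(A,\nn,k)$ be an Artinian Gorenstein local ring with $k$ infinite. Suppose that $\nn$ is generated by $c\geq1$ elements and that $\nn^{s+1}=0$. Write $\eps_i=\eps_i(c,s)$.
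\begin{enumerate}
\item $H_A(i)\leq\eps_i$ for $0\leq i\leq s$.
\item If $c\geq2$ and $H_A(i)=\eps_i$ for all $i\leq\lceil s/2\rceil$, then $H_A(i)=\eps_i$ for $0\leq i\leq s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nn=(y_1,\ldots,y_c)$. Counting monomials gives $H_A(i)\leq\binom{c-1+i}{c-1}$. Set $B=A/(0:\nn^i)$, so that $\nn^{s-i+1}B=0$. The ideal $\nn^i=\Hom_A(B,A)$ is the Matlis dual of $B$. Hence $\lambda(\nn^i)=\lambda(B)$, and $H_A(i)$ is the dimension of the socle of $B$. Let $x$ be a linear combination of the $y_l$ with at least one unit coefficient. Then
\begin{equation}\label{eqsocle}
H_A(i)\leq\lambda(0:_Bx)=\lambda(B/xB)\leq\binom{c-1+s-i}{c-1},
\end{equation}
because the maximal ideal of $B/xB$ is generated by $c-1$ elements. This proves (1).

For (2), take $i=\lceil s/2\rceil$ and $r=s-i$. Then equality holds throughout \eqref{eqsocle} for every such $x$. Let $K$ be the kernel of the surjection $P=k[Y_1,\ldots,Y_c]\to\gr(B)$ given by the $y_l$. If $\ell\in P_1$ is the nonzero linear form determined by $x$, then $\gr(B/xB)$ is a quotient of $P/(K+\ell P+P_{>r})$. Since $\lambda(B/xB)=\dim_kP/(\ell P+P_{>r})$, every form in $K$ of degree at most $r$ is divisible by $\ell$. There are infinitely many pairwise non-proportional choices of $\ell$, so $K$ vanishes in degrees at most $r$. Therefore $\lambda(\nn^i)=\lambda(B)=\eps_i+\cdots+\eps_s$. By (1), $H_A(m)=\eps_m$ for all $i\leq m\leq s$.
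\end{proof}

\begin{lemma}\label{sections}
Let $J=(x_1,\ldots,x_d)$ be a parameter ideal of $R$. For $0\leq j\leq d$ and $m\geq0$,
\begin{equation*}
\lambda\big(R/((x_1,\ldots,x_j)+\mm^{m+1})\big)\leq\sum_{i=0}^m\binom{d-j+m-i}{d-j}H_{R/J}(i).
\end{equation*}
\end{lemma}

\begin{proof}
For a local ring $(T,\nn)$ and $x\in\nn$, the exact sequences
\begin{equation*}
T/\nn^{i}\xrightarrow{\ x\ }T/\nn^{i+1}\longrightarrow T/(xT+\nn^{i+1})\longrightarrow0
\end{equation*}
give $\lambda(T/\nn^{m+1})\leq\sum_{i=0}^m\lambda(T/(xT+\nn^{i+1}))$. We apply this successively to $x_{j+1},\ldots,x_d$. It follows that the length in the statement is at most the coefficient of $t^m$ in $(1-t)^{-(d-j+1)}\sum_iH_{R/J}(i)t^i$.
\end{proof}

If $G$ is Cohen--Macaulay, its Castelnuovo--Mumford regularity is the degree of its $h$-polynomial.

\begin{lemma}\label{duality}
Suppose that $G$ is Gorenstein of regularity $s$. Let $Q=(y_1,\ldots,y_d)$, where $y_1^*,\ldots,y_d^*$ is a system of parameters of $G$ with degrees $\delta_1,\ldots,\delta_d$. Set $\sigma=s-d+\sum_l\delta_l$. Then $\mm^{\sigma+1}\subseteq Q$. If $f\in R$ has order $i<\min_l\delta_l$, then $i\leq\sigma$ and $f\mm^{\sigma-i}\not\subseteq Q$.
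\end{lemma}

\begin{proof}
By Theorem \ref{sally}, $\gr(R/Q)=G/(y_1^*,\ldots,y_d^*)$. This is a graded Artinian Gorenstein ring with socle in degree $\sigma$, which gives the first claim. The image of $f^*$ in this ring is nonzero, so its product with some form of degree $\sigma-i$ is nonzero.
\end{proof}

\section{\texorpdfstring{$F$}{F}-pure thresholds of local rings}

In this section $R$ has prime characteristic $p$, except in Theorem \ref{BSzero}. The letter $q$ denotes a power $p^a$. We write $F^a_*R$ for $R$ regarded as a module over itself through the $a$-th iterate of Frobenius, and $I^{[q]}$ for the ideal generated by the $q$-th powers of the elements of $I$.

\begin{definition}
An element $z\in R$ is \emph{$q$-pure} if the $R$-linear map $R\to F^a_*R$ that sends $1$ to $z$ is pure. The ring $R$ is \emph{$F$-pure} if $1$ is $p$-pure. In that case, its \emph{$F$-pure threshold} is
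\begin{equation*}
\fpt(R)=\sup\{\tau\geq0\mid\mm^{\lfloor\tau(q-1)\rfloor}\text{ contains a $q$-pure element for all }q\gg0\}.
\end{equation*}
We call $R$ \emph{$F$-rational} if its parameter ideals are tightly closed.
\end{definition}

If $R$ is $F$-finite, then $z$ is $q$-pure exactly when the map above splits, and $\fpt(R)$ is the invariant $\fpt(\mm)$ of Takagi and Watanabe \cite{TW04}.

\begin{remark}\label{pure}
We use the following standard facts.
\begin{enumerate}
\item If $z$ is $q$-pure and $zu^q\in I^{[q]}$, then $u\in I$. This follows by tensoring with $R/I$.
\item A $q$-pure element of $R$ is $q$-pure in $R[t]$, and hence in $R'$. Thus $R'$ is $F$-pure if $R$ is, and $\fpt(R')\geq\fpt(R)$.
\item Suppose that $R$ is Gorenstein, $J$ is a parameter ideal, and $u$ generates the socle of $R/J$. Then $z$ is $q$-pure if and only if $zu^q\notin J^{[q]}$. Indeed, purity can be tested on the socle of the injective hull $H^d_\mm(R)$ of $k$; compare \cite[Lemma 3.3]{F83}. The same test, with homogeneous $J$ and $u$, applies to a standard graded Gorenstein ring.
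\end{enumerate}
\end{remark}

The following proposition refines the argument that Huneke and Watanabe use for $n=1$ and $s=d$. It does not require $R$ to be Cohen--Macaulay.

\begin{proposition}\label{BS}
If $R$ is $F$-pure, then it satisfies $(B_s)$ for every integer $s\geq0$ with $s\geq\lfloor d-\fpt(R)\rfloor$. In particular, it satisfies $(B_d)$.
\end{proposition}

\begin{proof}
By Remark \ref{pure}(2), we may assume that $k$ is infinite. Since $s+\fpt(R)>d-1$, there is $\tau\geq0$ with $s+\tau>d-1$ such that $\mm^{\lfloor\tau(q-1)\rfloor}$ contains a $q$-pure element $z_q$ for all $q\gg0$.

Let $J$ be a minimal reduction of $\mm$, and let $u\in\overline{\mm^{n+s}}=\overline{J^{n+s}}$. There is a constant $\rho$ such that $\mm^N\subseteq J^{N-\rho}$ and $u^N\in J^{(n+s)N-\rho}$ for all $N$, where $J^i=R$ for $i\leq0$. Hence, for $q\gg0$,
\begin{equation*}
z_qu^q\in J^{(n+s)q+\lfloor\tau(q-1)\rfloor-2\rho}\subseteq J^{(n+d-1)q}\subseteq(J^n)^{[q]}.
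\end{equation*}
The last inclusion holds because $J$ has $d$ generators, and $\sum_{l=1}^d a_l\geq(n+d-1)q$ implies $\sum_{l=1}^d\lfloor a_l/q\rfloor\geq n$. By Remark \ref{pure}(1), $u\in J^n$.
\end{proof}

\begin{corollary}\label{Frational}
If $R$ is Gorenstein and $F$-rational, then it is $F$-pure and $\fpt(R)>0$. Hence it satisfies $(B_{d-1})$.
\end{corollary}

\begin{proof}
Let $J$ and $u$ be as in Remark \ref{pure}(3), and let $z\in\mm$ be a nonzerodivisor. Since $u$ is not in the tight closure of $J$, there is $q_0\geq p$ with $zu^{q_0}\notin J^{[q_0]}$. Then $z$ is $q_0$-pure and $u^p\notin J^{[p]}$, so $R$ is $F$-pure. Composing with powers of Frobenius shows that $z^{q/q_0}$ is $q$-pure for all $q\geq q_0$. Therefore $\fpt(R)\geq1/q_0$.
\end{proof}

In characteristic zero we rely on the following Brian\c{c}on--Skoda theorems. Part (2) is used only for the statements on Du Bois singularities and log canonical centers, and not for Theorems \ref{thmA} and \ref{thmB}.

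\begin{theorem}\label{BSzero}
Let $R$ be essentially of finite type over a field of characteristic zero, let $J$ be an ideal generated by $d$ elements, and let $n\geq1$.
\begin{enumerate}
\item If $R$ has rational singularities, then $\overline{J^{n+d-1}}\subseteq J^n$ \cite[Theorem 2.1]{LT81}. Hence $R$ satisfies $(B_{d-1})$.
\item If $R$ has Du Bois singularities, then $\overline{J^{n+d}}\subseteq J^n$ \cite{MMRS25}. Hence $R$ satisfies $(B_d)$.
\end{enumerate}
\end{theorem}

\section{\texorpdfstring{$F$}{F}-pure thresholds and tangent cones}

We first give a criterion, valid in every characteristic, for the tangent cone to be Gorenstein. Inequality \eqref{equpper} below says that $2e_1\leq se_0$ for the Hilbert coefficients of $\mm$; compare \cite{PUV05}. Inequality \eqref{eqlower} is the lower bound for $e_1$ of \cite{HM97}. The last step of the proof is due to J. Watanabe \cite{W89}. We give all three arguments in full.

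\begin{theorem}\label{criterion}
Suppose that $R$ is Gorenstein. Let $J=(x_1,\ldots,x_d)$ be a minimal reduction of $\mm$ generated by a superficial sequence, and set $A=R/J$. Assume that, for some $s\geq 0$,
\begin{enumerate}
\item $\mm^{n+s}\subseteq J^n$ for all $n\geq1$, and
\item $H_A(i)=H_A(s-i)$ for $0\leq i\leq s$.
\end{enumerate}
Then $G$ is Gorenstein with $h$-vector $(H_A(0),\ldots,H_A(s))$.
\end{theorem}

\begin{proof}
Set $e=\lambda(A)$, and let $T=R/(x_1,\ldots,x_{d-1})$. This is a one-dimensional Gorenstein local ring. Let $\nn$ be its maximal ideal, and let $x$ be the image of $x_d$. Then $x$ is a nonzerodivisor that generates a reduction of $\nn$, and $\nn^{n+s}\subseteq x^nT$ for all $n\geq1$.

In the total ring of fractions of $T$, the chain
\begin{equation*}
T\subseteq x^{-1}\nn\subseteq x^{-2}\nn^2\subseteq\cdots
\end{equation*}
stabilizes at a ring $B$, and
\begin{equation}\label{eqchain}
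\lambda(B/T)=\sum_{i\geq0}\lambda(\nn^{i+1}/x\nn^i).
\end{equation}
For $N\gg0$ we have $x^sB=x^{-(N-s)}\nn^N\subseteq T$. Since $B$ is a ring, it follows that $x^sB\subseteq T:B$. Duality over the Gorenstein ring $T$ gives $\lambda(T/(T:B))=\lambda(B/T)$. Moreover, $\lambda(B/xB)=\lambda(T/xT)=e$, because $B/T$ has finite length. Therefore
\begin{equation}\label{equpper}
2\lambda(B/T)=\lambda\big(B/(T:B)\big)\leq\lambda(B/x^sB)=se.
\end{equation}

On the other hand, $\nn^{i+1}/x\nn^i$ surjects onto $\nn^{i+1}/(\nn^{i+1}\cap xT)\cong\mm^{i+1}A$. By (1), we have $\mm^{s+1}A=0$. Thus \eqref{eqchain} and (2) give
\begin{equation}\label{eqlower}
\lambda(B/T)\geq\sum_{i\geq0}\lambda(\mm^{i+1}A)=\sum_{i=0}^siH_A(i)=\frac{se}{2}.
\end{equation}
Comparing \eqref{equpper} and \eqref{eqlower}, we obtain $\nn^{i+1}\cap xT=x\nn^i$ for all $i$. Hence $x^*$ is a nonzerodivisor on $\gr(T)$. By Theorem \ref{sally}, $x_1^*,\ldots,x_d^*$ is a regular sequence in $G$, and the quotient is $\gr(A)$.

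It remains to show that $\gr(A)$ is Gorenstein. By Matlis duality and (2),
\begin{equation*}
\lambda(0:_A\mm^i)=\lambda(A/\mm^iA)=\lambda(\mm^{s-i+1}A)
\end{equation*}
for $0\leq i\leq s$. Since $\mm^{s-i+1}A\subseteq0:_A\mm^i$, these two ideals are equal. Let $j<s$, and let $f\in\mm^jA$ satisfy $f\mm\subseteq\mm^{j+2}A$. Then $f\mm^{s-j}=0$, and so $f\in\mm^{j+1}A$. Thus the socle of $\gr(A)$ is concentrated in degree $s$, where the dimension is $H_A(s)=1$.
\end{proof}

\begin{remark}
The containment for $n=1$ is all that is needed to bound the multiplicity, but it does not suffice in Theorem \ref{criterion}. Let $R=k[[t^6,t^7,t^{15}]]$ and $J=(t^6)$. The ring $A$ has the basis $1,t^7,t^{15},t^{14},t^{22},t^{29}$, so it is Gorenstein with Hilbert function $(1,2,2,1)$. In particular, $\mm^4\subseteq J$ and $e(R)=6=E(2,3)$. However, $t^6t^{15}=(t^7)^3\in\mm^3$, so $G$ is not Cohen--Macaulay. Here $t^{35}\in\mm^5\setminus J^2$.
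\end{remark}

\begin{proposition}\label{normal}
If $R$ satisfies $(B_s)$ and $G$ is Gorenstein of regularity $s$, then all powers of $\mm$ are integrally closed.
\end{proposition}

\begin{proof}
We may assume that $k$ is infinite. Let $J=(x_1,\ldots,x_d)$ be a minimal reduction of $\mm$. Suppose that $f\in\overline{\mm^j}$ has order $i<j$. Choose $N>i$, and set $Q=(x_1^N,\ldots,x_d^N)$ and $\sigma=s+d(N-1)$. By Lemma \ref{duality}, $f\mm^{\sigma-i}\not\subseteq Q$. This is a contradiction, because
\begin{equation*}
f\mm^{\sigma-i}\subseteq\overline{\mm^{\sigma+1}}\subseteq J^{d(N-1)+1}\subseteq Q.\qedhere
\end{equation*}
\end{proof}

The next result is a local counterpart of the formula of De Stefani and N\'u\~nez-Betancourt quoted in the introduction.

\begin{proposition}\label{fpuregr}
Suppose that $R$ is $F$-pure and that $G$ is Gorenstein of regularity $s$. Then $\fpt(R)\leq d-s$. If equality holds, then $G$ is $F$-pure.
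\end{proposition}

\begin{proof}
By Remarks \ref{basechange} and \ref{pure}(2), we may assume that $k$ is infinite. Let $J=(x_1,\ldots,x_d)$ be a minimal reduction of $\mm$. Choose $u$ of order $s$ such that $u^*$ generates the socle of $G/(x_1^*,\ldots,x_d^*)=\gr(R/J)$. Then $u\notin J$.

Let $\tau\geq0$ be such that $\mm^{\lfloor\tau(q-1)\rfloor}$ contains a $q$-pure element $z_q$ for all $q\gg0$. We have $z_qu^q\notin J^{[q]}$, while $\mm^{s+d(q-1)+1}\subseteq J^{[q]}$ by Lemma \ref{duality}. Hence
\begin{equation*}
\lfloor\tau(q-1)\rfloor+sq\leq s+d(q-1).
\end{equation*}
Letting $q$ grow, we get $\tau\leq d-s$.

Suppose now that $G$ is not $F$-pure. By Remark \ref{pure}(3), $(u^*)^p\in((x_1^*)^p,\ldots,(x_d^*)^p)$, and so $u^p\in J^{[p]}+\mm^{sp+1}$. Then $u^q\in J^{[q]}+\mm^{sq+q/p}$ for all $q\geq p$. The same argument now gives
\begin{equation*}
\lfloor\tau(q-1)\rfloor+sq+q/p\leq s+d(q-1).
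\end{equation*}
Therefore $\fpt(R)\leq d-s-1/p$.
\end{proof}

\section{Gorenstein rings of maximal multiplicity}

We now prove Theorem \ref{thmA}. We start with a statement that does not depend on the characteristic. Write $G=P/I$, where $P$ is a standard graded polynomial ring in $v$ variables over $k$.

\begin{theorem}\label{general}
Suppose that $R$ is Gorenstein, is not regular, and satisfies $(B_s)$. Set $r=\lfloor s/2\rfloor$. Then $e(R)\leq E(c,s)$. If equality holds, then:
\begin{enumerate}
\item $G$ is Gorenstein with $h$-vector $(\eps_i(c,s))_i$;
\item all powers of $\mm$ are integrally closed;
\item $I$ contains no nonzero form of degree at most $r$;
\item $\Tor^P_c(G,k)\cong k(-c-s)$, and for $0<i<c$ the module $\Tor_i^P(G,k)$ lives in degrees between $i+r$ and $i+s-r$.
\end{enumerate}
Conversely, if $s$ is even, $c\geq2$ and \textup{(3)} holds, then $e(R)=E(c,s)$.
\end{theorem}

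\begin{proof}
We may assume that $k$ is infinite. Let $J$ be a minimal reduction of $\mm$ generated by a superficial sequence. The ring $A=R/J$ is Artinian Gorenstein of embedding dimension $c$, and $\mm^{s+1}A=0$. By Lemma \ref{compressed}, $H_A(i)\leq\eps_i(c,s)$ for all $i$. Hence $e(R)=\lambda(A)\leq E(c,s)$.

If equality holds, then $H_A(i)=\eps_i(c,s)$ for all $i$, and this sequence is symmetric. Theorem \ref{criterion} gives (1), and Proposition \ref{normal} gives (2). By (1), the Hilbert series of $G$ agrees with $(1-t)^{-v}$ in degrees at most $r$. This proves (3).

By (1), the minimal resolution of $G$ over $P$ has length $c$, is self-dual, and ends with $P(-c-s)$. Let $0<i<c$, and suppose that $\Tor_i^P(G,k)_j\neq0$. Then $j\geq i+r$ by (3). By self-duality, $\Tor_{c-i}^P(G,k)_{c+s-j}\neq0$, and so $c+s-j\geq c-i+r$. This proves (4).

For the converse, (3) and Lemma \ref{sections} give
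\begin{equation*}
\binom{v+r}{v}=\lambda(R/\mm^{r+1})\leq\sum_{i=0}^r\binom{d+r-i}{d}H_A(i)\leq\sum_{i=0}^r\binom{d+r-i}{d}\binom{c-1+i}{c-1}=\binom{v+r}{v}.
\end{equation*}
Hence $H_A(i)=\eps_i(c,s)$ for $i\leq r=s/2$. By Lemma \ref{compressed}(2), $\lambda(A)=E(c,s)$.
\end{proof}

We deduce the main result in prime characteristic.

\begin{theorem}\label{mainp}
Let $R$ be a Gorenstein $F$-pure local ring that is not regular. Let $s\geq0$ be an integer with $s\geq\lfloor d-\fpt(R)\rfloor$. One may take $s=d$, and one may take $s=d-1$ if $R$ is $F$-rational. Then $e(R)\leq E(c,s)$, and equality implies \textup{(1)--(4)} of Theorem \ref{general}. If equality holds and $\fpt(R)\geq d-s$, then $G$ is $F$-pure. This last hypothesis on $\fpt(R)$ is automatic for $s=d$.
\end{theorem}

\begin{proof}
The admissible values of $s$ come from Corollary \ref{Frational}. The ring $R$ satisfies $(B_s)$ by Proposition \ref{BS}, so Theorem \ref{general} applies. The assertion on $F$-purity follows from Proposition \ref{fpuregr}.
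\end{proof}

The result in characteristic zero follows in the same way.

\begin{theorem}\label{mainzero}
Let $R$ be a Gorenstein local ring that is not regular and is essentially of finite type over a field of characteristic zero. Suppose that either $R$ has rational singularities and $s=d-1$, or $R$ has Du Bois singularities and $s=d$. Then $e(R)\leq E(c,s)$, and equality implies \textup{(1)--(4)} of Theorem \ref{general}.
\end{theorem}

\begin{proof}
Combine Theorems \ref{BSzero} and \ref{general}.
\end{proof}

Theorem \ref{thmA} follows from Corollary \ref{Frational} and Theorems \ref{mainp} and \ref{mainzero}. Indeed, statement (4) of Theorem \ref{general} allows only the degree $i+r$ when $s=2r$, and only the degrees $i+r$ and $i+r+1$ when $s=2r+1$.

\section{An upper bound theorem for centers}

In this section we prove Theorem \ref{thmB}. The counting follows Stanley's proof for spheres \cite{S75}, with a Brian\c{c}on--Skoda containment in the role of the skeleton of a complex. For $1\leq j\leq d$, set
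\begin{equation*}
U_j(d,c,s)=\sum_{i=0}^{\min\{j,s\}}\binom{d-i}{d-j}\eps_i(c,s).
\end{equation*}
The usual relation between $f$-vectors and $h$-vectors shows that $U_j(d,c,d)=f_{j-1}(C(v,d))$ for $d\geq2$.

\begin{theorem}\label{ubt}
Suppose that $R$ is Gorenstein, is not regular, and satisfies $(B_s)$. Let $Z$ be a quotient ring of $R$ of dimension $j\geq1$ that satisfies $(B_j)$. Then $e(Z)\leq U_j(d,c,s)$. If equality holds, $j\geq s/2$ and $c\geq2$, then $e(R)=E(c,s)$, and so $G$ is Gorenstein.
\end{theorem}

\begin{proof}
We may assume that $k$ is infinite. Choose a minimal reduction $J=(x_1,\ldots,x_d)$ of $\mm$ such that $J_0=(x_1,\ldots,x_j)$ generates a minimal reduction of $\mm Z$. A general choice of the $x_l$ has this property. Since $Z$ satisfies $(B_j)$, the ring $Z/J_0Z$ is a quotient of $R/(J_0+\mm^{j+1})$. By Lemmas \ref{sections} and \ref{compressed},
\begin{equation*}
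e(Z)\leq\lambda(Z/J_0Z)\leq\lambda\big(R/(J_0+\mm^{j+1})\big)\leq\sum_{i=0}^j\binom{d-i}{d-j}H_{R/J}(i)\leq U_j(d,c,s).
\end{equation*}
If equality holds, then $H_{R/J}(i)=\eps_i(c,s)$ for all $i\leq\min\{j,s\}$. The last assertion follows from Lemma \ref{compressed}(2) and Theorem \ref{general}.
\end{proof}

Suppose that $R$ is $F$-finite. A \emph{Frobenius splitting} of $R$ is an $R$-linear map $\varphi\colon F^a_*R\to R$ with $a\geq1$ and $\varphi(1)=1$. An ideal $\mathfrak a$ is \emph{$\varphi$-compatible} if $\varphi(F^a_*\mathfrak a)\subseteq\mathfrak a$. In that case $R/\mathfrak a$ is $F$-pure, and so $\mathfrak a$ is radical. The minimal primes of $R$ are compatible, and so are sums and intersections of compatible ideals \cite[Section 1.2]{BK05}.

\begin{corollary}\label{centers}
Let $R$ be an $F$-finite Gorenstein local ring that is not regular, and let $\varphi$ be a Frobenius splitting of $R$. Let $s\geq0$ be an integer with $s\geq\lfloor d-\fpt(R)\rfloor$. For $1\leq j\leq d$,
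\begin{equation*}
\sum_\pp e(R/\pp)\leq U_j(d,c,s),
\end{equation*}
where $\pp$ runs over the $\varphi$-compatible primes with $\dim R/\pp=j$.
\end{corollary}

\begin{proof}
Let $\mathfrak a$ be the intersection of finitely many such primes. Then $Z=R/\mathfrak a$ is $F$-pure of dimension $j$, and $e(Z)$ is the sum of the corresponding $e(R/\pp)$. By Proposition \ref{BS}, $R$ satisfies $(B_s)$ and $Z$ satisfies $(B_j)$. Now apply Theorem \ref{ubt}.
\end{proof}

\begin{remark}
The bound is attained for all $j$, whenever $c\geq1$ and $2\leq s\leq d$. Let $\Delta$ be the join of the boundary of $C(c+s,s)$ with a simplex on $d-s$ vertices, and let $R$ be the completed Stanley--Reisner ring of $\Delta$ over a perfect field. The $(q-1)$-st power of the product of the $d-s$ cone variables is $q$-pure, so $\fpt(R)\geq d-s$. The monomial splitting is compatible with the prime of every face, and $\Delta$ has $U_j(d,c,s)$ faces with $j$ vertices.
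\end{remark}

\begin{corollary}\label{lc}
Let $(X,D)$ be a complex log canonical pair of dimension $d\geq2$. Let $x$ be a closed point at which $X$ is Gorenstein and singular, with embedding dimension $v$. For $1\leq j\leq d$, the multiplicities at $x$ of the $j$-dimensional log canonical centers of $(X,D)$ add up to at most $f_{j-1}(C(v,d))$.
\end{corollary}

\begin{proof}
The variety $X$ and every union of log canonical centers of $(X,D)$ are Du Bois \cite[Theorem 1.4]{KK10}. The claim follows from Theorems \ref{BSzero}(2) and \ref{ubt}.
\end{proof}

To treat the case of equality in Theorem \ref{thmB}, we need the following lemma.

\begin{lemma}\label{radical}
Suppose that $R$ is $F$-finite and that $G$ is Gorenstein of regularity $d$. Let $\varphi$ be a Frobenius splitting of $R$, and let $\mathfrak a$ and $\mathfrak b$ be $\varphi$-compatible ideals. Then $\ini(\mathfrak a)$ is radical, and $\ini(\mathfrak a\cap\mathfrak b)=\ini(\mathfrak a)\cap\ini(\mathfrak b)$.
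\end{lemma}

\begin{proof}
We first claim that $\psi(F^a_*\mm^{qn+1})\subseteq\mm^{n+1}$ for every $R$-linear map $\psi\colon F^a_*R\to R$ and every $n\geq0$, where $q=p^a$. Suppose that $b\in\mm^{qn+1}$ and that $\psi(b)$ has order $i\leq n$. Take $Q$ as in Lemma \ref{duality}, with all $\delta_l>n$. Here $\sigma=\sum_l\delta_l$. There is $y\in\mm^{\sigma-i}$ with $y\psi(b)\notin Q$. Lemma \ref{duality}, applied to $Q^{[q]}$, gives $y^qb\in\mm^{q\sigma+1}\subseteq Q^{[q]}$. Then $y\psi(b)=\psi(y^qb)\in Q$, a contradiction.

Now let $f$ have order $n$, and suppose that a power of $f^*$ lies in $\ini(\mathfrak a)$. Then $f^q\in\mathfrak a+\mm^{qn+1}$ for all $q\gg0$. Applying a suitable iterate of $\varphi$ and the claim, we get $f\in\mathfrak a+\mm^{n+1}$. Hence $f^*\in\ini(\mathfrak a)$, and $\ini(\mathfrak a)$ is radical. The last statement follows, because $\ini(\mathfrak a\cap\mathfrak b)$ is radical and lies between $\ini(\mathfrak a)\ini(\mathfrak b)$ and $\ini(\mathfrak a)\cap\ini(\mathfrak b)$.
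\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The inequality is Corollary \ref{centers} with $s=d$. For the second assertion we may assume that $R$ is complete. Set $E=E(c,d)=f_{d-1}(C(v,d))$. A $\lfloor d/2\rfloor$-neighborly homology $(d-1)$-sphere on $v$ vertices has $h$-vector $(\eps_i(c,d))_i$ by the Dehn--Sommerville relations, so it has $E$ facets.

Conversely, suppose that $R$ has minimal primes $\pp_1,\ldots,\pp_E$. Since $\sum_ie(R/\pp_i)=e(R)\leq E$, we have $e(R)=E$ and $e(R/\pp_i)=1$ for all $i$. Hence each $R/\pp_i$ is regular of dimension $d$ \cite[Theorem 40.6]{N62}. By Theorem \ref{mainp}, $G$ is Gorenstein of regularity $d$.

Let $\mathcal L$ be the lattice generated by the $\pp_i$ under sums and intersections. Its members are compatible, hence radical. They are therefore determined by their zero sets, and $\mathcal L$ is distributive. For $\mathfrak a\in\mathcal L$, set
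\begin{equation*}
V(\mathfrak a)=\ini(\mathfrak a)_1=(\mathfrak a+\mm^2)/\mm^2.
\end{equation*}
The map $V$ preserves sums, and it preserves intersections by Lemma \ref{radical}. Thus the $V(\pp_i)$ generate a distributive lattice of subspaces of $\mm/\mm^2$. By \cite[Chapter 1, Proposition 7.1]{PP05}, there are a basis $w_1,\ldots,w_v$ of $\mm/\mm^2$ and sets $S_i\subseteq\{1,\ldots,v\}$ such that $V(\pp_i)$ is spanned by the $w_l$ with $l\notin S_i$. Since $R/\pp_i$ is regular, $|S_i|=d$. Using once more that $V$ preserves intersections, we lift each $w_l$ to an element $z_l\in\mm$ that lies in every $\pp_i$ with $l\notin S_i$.

Choose a coefficient field, and let $\pi\colon k[[X_1,\ldots,X_v]]\to R$ be the surjection with $\pi(X_l)=z_l$. The prime $\pi^{-1}(\pp_i)$ contains $(X_l\mid l\notin S_i)$ and has the same dimension, so the two are equal. Since $R$ is reduced, $\ker\pi$ is the intersection of these primes. Hence $R$ is the completed Stanley--Reisner ring of the complex $\Delta$ with facets $S_1,\ldots,S_E$, and $G=k[\Delta]$. This ring is Gorenstein and its regularity equals its dimension, so $\Delta$ is a homology sphere over $k$ \cite[Theorem II.5.1]{S96}. By Theorem \ref{general}(3), every set of $\lfloor d/2\rfloor$ vertices is a face of $\Delta$.
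\end{proof}

\end{document}
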